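\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Broken-ray tomography with all orders of scattering\\ and an unknown phase function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study broken-ray measurements of a slab for the full radiative transport equation, with no restriction on the strength of scattering. The slab is lit from one fixed direction. We prove that one camera, looking in one fixed direction, determines both absorption and scattering when the phase function is known, and we give explicit formulas. If the phase function is unknown, the same camera determines the attenuation, given its values on one slice. Two cameras determine the attenuation and a position-dependent phase function with any finite number of Legendre coefficients or Henyey--Greenstein components, given the medium in one arbitrarily thin column. For inhomogeneities supported inside the slab, the reconstruction is H\"older stable with every exponent below one. These statements fail in the single-scattering approximation: the additional information is carried by multiply scattered light.
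\end{abstract}

\section{Introduction}

Single-scattering tomography images a turbid slab without rotating it. A collimated beam enters in a fixed direction, and light leaving in another fixed direction is recorded. If photons scatter only once, the data are integrals of the attenuation coefficient along broken rays~\cite{FSM09,FMS10}. Florescu, Markel and Schotland~\cite{FMS11} inverted this transform. They recovered absorption from one family of broken rays, and absorption together with scattering from two families. Later work produced local inversion formulas~\cite{KK13}, the star transform~\cite{ZSM14} and an extensive theory of V-line transforms~\cite{GA14,Amb23}. In this approach, multiple scattering is treated as an error, and the scattering coefficient is found under the assumption that the phase function is known.

For the exact transport equation, Choulli and Stefanov~\cite{CS99} proved that the albedo operator determines the attenuation and the scattering kernel; see~\cite{BJ08,Bal09} for stability and further results. Their method uses the ballistic and the singly scattered light for all incident and outgoing directions. Chung~\cite{Chu20} treated data on a part of the boundary for isotropic scattering. Chung and Hensley~\cite{CH25} recovered the kernel at one scattering angle from two incident directions and the corresponding transmitted beams. Singly scattered light samples the kernel only at the angles that are actually measured. These methods therefore cannot recover more angular degrees of freedom than there are measured angles.

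In this paper we keep the geometry of~\cite{FMS11}, with one direction of illumination, and drop the single-scattering approximation. Each detection direction is recorded on a whole face of the slab, as a camera would do, and not only in the slice that contains the beam. For smooth media of any optical thickness we prove the following.
\begin{enumerate}
\item One camera determines absorption and scattering if the phase function is known. For an arbitrary unknown phase function, it determines the attenuation, given its values on one slice. In the backscattering geometry it then determines all three Henyey--Greenstein parameters $\mu_a(\br)$, $\mu_s(\br)$, $g(\br)$ (theorem~\ref{th:one}).
\item Two cameras determine the attenuation and every Legendre coefficient of a position-dependent kernel of finite order, given the medium in one thin column. The number of cameras does not depend on the order. The same holds for finite mixtures of Henyey--Greenstein kernels with variable weights and anisotropies (theorem~\ref{th:two}).
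\item For inhomogeneities supported inside the slab, the reconstruction is H\"older stable with every exponent below one (theorem~\ref{th:stab}).
\end{enumerate}

The proofs use fine illumination fringes parallel to the plane of the broken rays. We expand the data in inverse powers of the fringe frequency. The leading coefficient is the broken ray transform. The next two give explicit formulas. For two cameras, the higher coefficients form an overdetermined system of differential equations for the kernel, and the main step is to show that this system has no complex characteristics.

Several ingredients are known. Separating scattering orders by their singularities goes back to~\cite{CS99}. The logarithmic singularity of double scattering, which underlies our first correction term, was analyzed for the forward problem by Markel, Machida and Schotland~\cite{MMS25}. Fine patterns are used to isolate single scattering in computer vision~\cite{NKGR06,MRY11}, and structured illumination is used in diffuse tomography~\cite{LMS09}. Pseudodifferential methods for the collision expansion appear in~\cite{SU08}. The passage from the absence of complex characteristics to a system of finite type is classical~\cite{Spe69,Smi70}.

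Section~\ref{sec:op} defines the measurements and derives their expansion. Section~\ref{sec:rec} treats reconstruction with one camera (sections~\ref{sub:known} and~\ref{sub:unknown}) and with two (section~\ref{sub:two}). Stability is proved in section~\ref{sec:stab}, and section~\ref{sec:concl} discusses the scope of the results.

\section{The broken ray operator}
\label{sec:op}

\subsection{Geometry and measurements}

The medium fills the slab $\Omega=\{\br=(x,y,z):0<z<L\}$. The specific intensity obeys
\begin{equation}
\label{rte}
\bv\cdot\nabla I+\mu_t(\br)I=\cK I,\qquad
\cK I(\br,\bv)=\int_{S^2}k(\br,\bv\cdot\bv')I(\br,\bv')\,d\bv'.
\end{equation}
The scattering coefficient is $\mu_s=\int k\,d\bv'$, the absorption coefficient is $\mu_a=\mu_t-\mu_s$, and the phase function is $A=k/\mu_s$. We call the medium \emph{admissible} if $\mu_t$ and $k$ are smooth on $\overline\Omega$ and $\overline\Omega\times[-1,1]$, with all derivatives bounded, and if $k$ and $\mu_a$ have positive lower bounds. All media below are admissible. Neither $\mu_sL$ nor $\mu_s/\mu_a$ is required to be small.

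Fix $\theta\in(0,\pi)$ with $\theta\ne\pi/2$, and put
\[
\bv_0=(0,0,1),\qquad \bv_1=(0,\sin\theta,\cos\theta),\qquad \be=(1,0,0),\qquad \partial_j=\bv_j\cdot\nabla .
\]
The only incoming light is $f(x,y)\delta(\bv-\bv_0)$ on the face $z=0$. The camera records $\Lambda f=I(\cdot,\bv_1)$ on the face through which $\bv_1$ leaves the slab. The case $\theta>\pi/2$ is the backscattering geometry. We call $\Lambda$ the \emph{broken ray operator}. It contains no ballistic light. Complex $f$ are allowed by linearity.

Let $\tau_0(\br)$ be the integral of $\mu_t$ from the face $z=0$ to $\br$ along $\bv_0$. Let $\tau_1(\br)$ be its integral from $\br$ to the exit face along $\bv_1$. Put $E_j=e^{-\tau_j}$. Then
\begin{equation}
\label{tau}
\partial_0\tau_0=\mu_t,\qquad \partial_1\tau_1=-\mu_t,\qquad \tau_0|_{z=0}=0 .
\end{equation}
We extend $f$ into the slab as a constant along $\bv_0$. We extend a function $h$ on the exit face as a constant along $\bv_1$, so that it depends on $x$ and $y'=y-z\tan\theta$. With $Q=\cK I$, integration of~\eqref{rte} along $\bv_1$ gives
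\begin{equation}
\label{pair}
\langle\Lambda f,h\rangle:=|\cos\theta|\int h\,\Lambda f=\int_\Omega hE_1\,Q(\br,\bv_1)\,d\br .
\end{equation}

Let $G$ be the inverse of $\bv\cdot\nabla+\mu_t$ with zero inflow. Then
\[
Q=Q_0+\cK GQ,\qquad Q_0=k(\br,\bv\cdot\bv_0)E_0f .
\]
In the optical depth variable on each line, $\mu_t^{1/2}G\mu_t^{1/2}$ is a restriction of the convolution with $e^{-\tau}1_{\tau>0}$. Its norm on $L^2(\Omega\times S^2)$ is therefore at most one. The norm of $\mu_t^{-1/2}\cK\mu_t^{-1/2}$ is at most $\sup\mu_s/\mu_t<1$. Hence the series $Q=\sum_j(\cK G)^jQ_0$ converges in $L^2$.

\subsection{High-frequency expansion}

Describe a vector $\zeta\in\R^3$ by the coordinates $(\zeta_e,\zeta_0,\zeta_1)=(\zeta\cdot\be,\zeta\cdot\bv_0,\zeta\cdot\bv_1)$. For $q_0,q_1\in C^\infty[-1,1]$ and $\zeta\neq0$, define
\begin{equation}
\label{Psi}
\Psi[q_1,q_0](\zeta_e,\zeta_0,\zeta_1)=\int_{S^2}\frac{q_1(\bv_1\cdot\bw)\,q_0(\bv_0\cdot\bw)}{i\zeta\cdot\bw+0}\,d\bw .
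\end{equation}
This function is smooth and homogeneous of degree $-1$ in $\zeta$. The reflection $x\mapsto-x$, and the reflection that exchanges $\bv_0$ and $\bv_1$ and fixes $\be$, show that
\begin{equation}
\label{sym}
\Psi[q_1,q_0](\zeta_e,\zeta_0,\zeta_1)=\Psi[q_1,q_0](-\zeta_e,\zeta_0,\zeta_1)=\Psi[q_0,q_1](\zeta_e,\zeta_1,\zeta_0).
\end{equation}
Write $\Psi^{(\alpha,\beta,\nu)}$ for its derivatives in $(\zeta_e,\zeta_0,\zeta_1)$. For two kernels $k_0,k_1$, regarded at each $\br$ as functions on $[-1,1]$, put
\begin{equation}
\label{Bn}
B_n^\pm[k_1,k_0]=\sum_{\alpha+\beta+\nu=n}\frac{\Psi^{(\alpha,\beta,\nu)}
\big[(i\partial_1)^\nu(E_1k_1),\,(-i\partial_x)^\alpha(-i\partial_0)^\beta(E_0k_0)\big](\pm1,0,0)}{\alpha!\,\beta!\,\nu!}.
\end{equation}

Let $f,h\in C_c^\infty(\R^2)$, and let $S_0,S_1\subset\overline\Omega$ be the compact supports of their extensions. We call $(f,h)$ a \emph{test pair} if $S_0\cap S_1\subset\Omega$ and $\partial_xf=0$ near $S_1$.

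\begin{proposition}
\label{prop}
There are functions $c_n^\pm\in C^\infty(\Omega)$ such that, for every test pair, every $N$ and $\pm\xi\ge1$,
\begin{equation}
\label{exp}
\Big|\langle\Lambda(e^{i\xi x}f),e^{-i\xi x}h\rangle-\sum_{n<N}|\xi|^{-n}\int_\Omega fh\,c_n^\pm\,d\br\Big|
\le C\|f\|_{C^m}\|h\|_{C^m}|\xi|^{-N}.
\end{equation}
Here $m$ depends only on $N$, and $C$ depends on $N$, the geometry, the supports and the admissibility bounds. Moreover,
\begin{equation}
\label{cn}
c_0^\pm=E_0E_1k(\br,\cos\theta),\qquad c_{n+1}^\pm=B_n^\pm[k,k]+R_n^\pm\quad(n\ge0).
\end{equation}
The remainder $R_n^\pm$ is a finite sum of terms. Each is a polynomial in $\mu_t,E_0,E_1$ and their derivatives, times a continuous multilinear form on $C^\infty[-1,1]$ evaluated on $\br$-derivatives of $k(\br,\cdot)$ of total order at most $n-1$. We have $R_0^\pm=0$ and, suppressing $\br$,
\begin{equation}
\label{R1}
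\frac{R_1^\pm}{E_0E_1}=\iint\frac{k(\bv_1\cdot\bw)k(\bw\cdot\bw')k(\bw'\cdot\bv_0)}{(\pm i\bw\cdot\be+0)(\pm i\bw'\cdot\be+0)}\,d\bw\,d\bw'
-\mu_t\int\frac{k(\bv_1\cdot\bw)k(\bw\cdot\bv_0)}{(\pm i\bw\cdot\be+0)^2}\,d\bw .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: factorization.} Expand
\[
k(\br,\bv\cdot\bv')=\sum_{l,m}k_l(\br)Y_{lm}(\bv)Y_{lm}(\bv')
\]
in real orthonormal spherical harmonics. For each $j$, the sequence $\|k_l\|_{C^j}$ decreases rapidly in $l$. Put
\[
C_j=1+\sup_l(1+l)^j\|k_l\|_{C^j},\qquad a_l^2=e^{-l}+\sum_j2^{-j}\|k_l\|_{C^j}/C_j .
\]
Then $a_l$ decreases rapidly, and $\|k_l\|_{C^j}\le2^jC_ja_l^2$. For a family of media with common bounds, we replace $\|k_l\|_{C^j}$ by its supremum over the family.

The map $Y(\bv)=(a_lY_{lm}(\bv))$ is smooth from $S^2$ to $H=\ell^2$. The function $M(\br)={\rm diag}(k_l(\br)/a_l^2)$ takes values in the bounded operators on $H$ and has bounded derivatives in $\Omega$. We set $M=0$ outside $\Omega$. By construction,
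\[
k(\br,\bv\cdot\bv')=Y(\bv)^TM(\br)Y(\bv').
\]
Thus $\cK=\cY^*M\cY$, where $\cY\phi=\int Y(\bv)\phi(\bv)\,d\bv$.

Extend $\log\mu_t$ smoothly to $\R^3$ with bounded derivatives, and define
\[
\Gamma u(\br)=\int_{S^2}\int_0^\infty e^{-\int_0^s\mu_t(\br-s'\bw)ds'}\,Y(\bw)Y(\bw)^Tu(\br-s\bw)\,ds\,d\bw .
\]
Since $\Omega$ is convex, $M\Gamma M=M\cY G\cY^*M$. Therefore~\eqref{pair} becomes
\begin{equation}
\label{T}
\langle\Lambda f,h\rangle=\int_\Omega hE_1Y(\bv_1)^T\,T\big[E_0fY(\bv_0)\big]\,d\br,\qquad T=\sum_{j\ge0}(M\Gamma)^jM .
\end{equation}
The operator $T=M+M\cY G(1-\cK G)^{-1}\cY^*M$ is bounded on $L^2(\R^3;H)$. In particular, $\Lambda$ is bounded on $L^2(\R^2)$.

The kernel of $\Gamma$ is $s^{-2}$ times a smooth function of $(\br,s,\bw)$, $s\ge0$, which decays exponentially in $s$ together with its derivatives. Taylor expansion in $s$ shows that $\Gamma$ is a classical pseudodifferential operator of order $-1$. We use the standard calculus~\cite[ch.~18]{Hor85}, which holds unchanged for symbols with values in the bounded operators on $H$. The symbol is $\gamma\sim\sum_{j\geq0}\gamma_{-1-j}$, where
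\begin{equation}
\label{gamma}
\gamma_{-1-j}(\br,\zeta)=\int_{S^2}\frac{\beta_j(\br,\bw)\,Y(\bw)Y(\bw)^T}{(i\zeta\cdot\bw+0)^{1+j}}\,d\bw,\qquad
\beta_j=\partial_s^j\,e^{-\int_0^s\mu_t(\br-s'\bw)ds'}\Big|_{s=0}.
\end{equation}
In particular, $\beta_0=1$ and $\beta_1=-\mu_t(\br)$.

\emph{Step 2: truncation of the series.} For an integer $s$, let $\cH^s$ be the space with norm $\|(1-\partial_x^2)^{s/2}u\|_{L^2(\R^3;H)}$. Multiplication by $M$ is bounded on each $\cH^s$, because the faces of the slab are parallel to $\be$. Commuting with $\partial_x$, and using duality for negative $s$, we see that $\Gamma$ maps $\cH^s$ to $\cH^{s+1}$. The functions
\[
u_0=e^{i\xi x}1_\Omega E_0fY(\bv_0),\qquad u_1=e^{-i\xi x}1_\Omega E_1hY(\bv_1)
\]
have norms $O(|\xi|^{-s})$ in $\cH^{-s}$ for each $s\ge0$. In the identity
\[
T=\sum_{j<2N}(M\Gamma)^jM+(M\Gamma)^N\,T\,(\Gamma M)^N,
\]
the last operator maps $\cH^{-N}$ to $\cH^N$. Its contribution to $\int u_1^TTu_0$ is thus $O(|\xi|^{-2N})$.

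\emph{Step 3: localization.} Let $\chi_1,\chi_2$ be smooth cutoffs with bounded derivatives and with supports a positive distance apart. Then $\chi_1\Gamma\chi_2$ is smoothing and $\chi_1M\chi_2=0$. Inserting partitions of unity, we find that $\chi_1P\chi_2$ maps $\cH^{-s}$ to $\cH^s$ for all $s$ whenever $P$ is a finite product of $\Gamma$, $M$ and smooth cutoffs.

Choose $\chi\in C_c^\infty(\Omega)$ equal to one near $S_0\cap S_1$. A smooth partition splits $(1-\chi)M$ into a part supported away from $S_0$ and a part supported away from $S_1$. If either part replaces a factor $M$ in $\int u_1^T(M\Gamma)^jMu_0$, the result is $O(|\xi|^{-\infty})$. We may therefore replace every $M$ by the smooth, compactly supported function $\chi M$.

\emph{Step 4: expansion.} For $\phi\in C_c^\infty(\R^3;H)$ and $\xi\to\pm\infty$,
\[
e^{-i\xi x}\Gamma(e^{i\xi x}\phi)\sim\sum_{n\ge1}|\xi|^{-n}\Gamma_n^\pm\phi,\qquad
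\Gamma_n^\pm=\sum_{j+|\alpha|=n-1}\frac1{\alpha!}\,\partial_\zeta^\alpha\gamma_{-1-j}(\br,\pm\be)\,(-i\nabla)^\alpha ,
\]
locally uniformly with all derivatives. The operator $\Gamma_n^\pm$ is differential of order at most $n-1$. Hence the coefficient of $|\xi|^{-n}$ in~\eqref{exp} is $\int_\Omega h\,D_n^\pm f$, where
\[
D_n^\pm f=\sum_j\ \sum_{n_1+\dots+n_j=n}E_1Y(\bv_1)^TM\Gamma_{n_1}^\pm M\cdots\Gamma_{n_j}^\pm M\big[E_0fY(\bv_0)\big].
\]
The cutoff has disappeared because this expression is local. All the errors above are bounded by finitely many derivatives of $f$ and $h$, uniformly as stated.

Move each derivative $\partial_1$ to the left and each $\partial_0$, $\partial_x$ to the right. This gives
\[
D_n^\pm=c_n^\pm+\partial_1D'+D''\partial_0+D'''\partial_x ,
\]
with a function $c_n^\pm$ and differential operators $D',D'',D'''$. Since $\partial_1h=0$, and $\partial_0f=\partial_xf=0$ near $S_1$, we obtain $\int hD_n^\pm f=\int fh\,c_n^\pm$. This proves~\eqref{exp}.

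Now consider $c_{n+1}^\pm$. A term with $j$ factors $\Gamma$ contains at most $n+1-j$ derivatives of $M$. Thus $n$ derivatives can occur only for $j=1$, and only in the part of $\Gamma_{n+1}^\pm$ that comes from $\gamma_{-1}$. This part has constant coefficients. Its derivatives $\partial_x,\partial_0$ fall on $ME_0$, and its derivatives $\partial_1$ fall on $E_1M$ after integration by parts. It therefore contributes exactly $B_n^\pm[k,k]$. By~\eqref{gamma}, the other terms have the form claimed for $R_n^\pm$. For $n=0$ there are none. For $n=1$ they come from $\Gamma_1^\pm M\Gamma_1^\pm$ and from $\gamma_{-2}$, which gives~\eqref{R1}.
\end{proof}

The variables $(x,y,y')$ are linear coordinates in $\R^3$. In a small coordinate box in $\Omega$, the products $fh$ of test pairs include all products of test functions of $y$ and of $(x,y')$. It follows that \emph{$\Lambda$ determines every $c_n^\pm$ throughout $\Omega$}. Since $\Lambda$ is real, $c_n^-$ is the complex conjugate of $c_n^+$. We write $c_n=c_n^+$.

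The single-scattering approximation retains only $c_0$. Its logarithm is the data function of~\cite{FMS11}, up to sign and normalization. This function is unchanged by the substitution
\[
\mu_t\mapsto\mu_t+\partial_0\partial_1\psi,\qquad k\mapsto k\,e^{(\partial_1-\partial_0)\psi},\qquad \psi\in C_c^\infty(\Omega),
\]
which preserves the phase function and, for small $\psi$, admissibility. Likewise, for cameras at angles $\theta_i$, one may add a small multiple of $\psi(\br)\prod_i(t-\cos\theta_i)$ to $k(\br,t)$. So the results that follow cannot be obtained from singly scattered light.

\section{Image reconstruction formulas}
\label{sec:rec}

\subsection{One camera, known phase function}
\label{sub:known}

We have $(it+0)^{-1}=\pi\delta(t)-i\,{\rm p.v.}\,t^{-1}$. At $\zeta=\pm\be$, the principal value in~\eqref{Psi} vanishes by reflection in $x$. Hence
\begin{equation}
\label{c1}
c_1=E_0E_1\,b,\qquad b(\br)=\pi\int_0^{2\pi}k(\br,\cos\varphi)\,k(\br,\cos(\theta-\varphi))\,d\varphi>0 .
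\end{equation}
The attenuation factors cancel in $c_1/c_0$. If $A$ is known, this gives the pointwise formula
\begin{equation}
\label{mus}
\mu_s(\br)=\frac{c_1(\br)}{c_0(\br)}\;\frac{A(\br,\cos\theta)}{\pi\int_0^{2\pi}A(\br,\cos\varphi)A(\br,\cos(\theta-\varphi))\,d\varphi}.
\end{equation}
The broken ray transform $V=\tau_0+\tau_1=\log(k(\br,\cos\theta)/c_0)$ is now known exactly. By~\eqref{tau}, $(\partial_0-\partial_1)\tau_0=-\partial_1V$. Integrating from the face $z=0$, we get
\begin{equation}
\label{mutV}
\mu_t(\br)=-\frac{\partial}{\partial z}\int_0^{z/(1-\cos\theta)}(\partial_1V)\big(\br-s(\bv_0-\bv_1)\big)\,ds .
\end{equation}
This last step is a form of the known inversion of the broken ray transform~\cite{FMS11,GA14}.

For isotropic scattering no integration is needed. In this case $k=\mu_s/4\pi$ and $\Psi[1,1]=2\pi^2/|\zeta|$, so $B_1^+[k,k]$ is purely imaginary. Also $\int(i\bw\cdot\be+0)^{-2}d\bw=4\pi$. Equation~\eqref{R1} gives ${\rm Re}\,c_2=c_0(\pi^2\mu_s^2/4-\mu_s\mu_t)$, and therefore
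\begin{equation}
\label{iso}
\mu_s=\frac2\pi\,\frac{c_1}{c_0},\qquad
\mu_t=\frac\pi2\Big(\frac{c_1}{c_0}-\frac{{\rm Re}\,c_2}{c_1}\Big).
\end{equation}

\subsection{One camera, unknown phase function}
\label{sub:unknown}

We next compute $c_2^+-c_2^-$ for an arbitrary kernel. Reflection in $x$ shows that $R_1^+=R_1^-$. By~\eqref{sym}, the terms of $B_1^\pm$ with $\beta=1$ or $\nu=1$ are also independent of the sign. Only the term with $\alpha=1$ remains, and by homogeneity it equals
\[
\pm iE_1\Psi[k,\partial_x(E_0k)](1,0,0).
\]
The form $\Psi[\cdot,\cdot](1,0,0)$ is symmetric, so $\Psi[k,\partial_xk](1,0,0)=\frac12\partial_xb$. Thus
\[
{\rm Im}\,c_2=E_1\big(b\,\partial_xE_0+\tfrac12E_0\,\partial_xb\big)=\tfrac12c_1\,\partial_x\log(c_1E_0/E_1).
\]
The kernel has dropped out. With $U=\tau_1-\tau_0$, we have found that
\begin{equation}
\label{W}
\partial_xU=W,\qquad W:=\frac{2\,{\rm Im}\,c_2}{c_1}-\partial_x\log c_1 .
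\end{equation}

Suppose that $\mu_t$ is known on one slice $x=x_0$. Then $U$ is known on that slice, and~\eqref{W} gives $U$ everywhere. By~\eqref{tau}, $(\partial_0+\partial_1)\tau_0=-\partial_1U$, so
\begin{equation}
\label{mutU}
\mu_t(\br)=-\frac{\partial}{\partial z}\int_0^{z/(1+\cos\theta)}(\partial_1U)\big(\br-s(\bv_0+\bv_1)\big)\,ds .
\end{equation}
Now $E_0$ and $E_1$ are known, and $c_0$, $c_1$ give $k(\br,\cos\theta)$ and $b(\br)$.

Consider in particular the Henyey--Greenstein kernel~\cite{HG41}
\begin{equation}
\label{HG}
k(\br,t)=\mu_s(\br)A_{g(\br)}(t),\qquad A_g(t)=\frac{1-g^2}{4\pi(1+g^2-2gt)^{3/2}},
\end{equation}
with $0\le g<1$. The quantity $u=2g/(1+g^2-2g\cos\theta)$ is strictly increasing in $g$, and
\[
\frac{b(\br)}{\pi k(\br,\cos\theta)^2}=\int_0^{2\pi}\big[1-u(\cos\varphi-\cos\theta)\big]^{-3/2}\big[1-u(\cos(\theta-\varphi)-\cos\theta)\big]^{-3/2}d\varphi .
\]
The integrand is log-convex in $u$, so the integral is convex. Its derivative at $u=0$ is $-6\pi\cos\theta$. For $\theta>\pi/2$ the integral is therefore strictly increasing on the range of $u$. It determines $g(\br)$, after which $k(\br,\cos\theta)$ determines $\mu_s(\br)$. We have proved the following.

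\begin{theorem}
\label{th:one}
Let $\Lambda$ be the broken ray operator of an admissible medium for one detection direction.
\begin{enumerate}
\item[(a)] If the phase function is known, then $\Lambda$ determines $\mu_s$ and $\mu_a$ in $\Omega$, by~\eqref{mus} and~\eqref{mutV}.
\item[(b)] If the kernel is unknown and $\mu_t$ is known on one slice $x=x_0$, then $\Lambda$ determines $\mu_t$ in $\Omega$, by~\eqref{W} and~\eqref{mutU}. It also determines $k(\br,\cos\theta)$ and $b(\br)$.
\item[(c)] If in addition $\theta>\pi/2$ and the kernel has the form~\eqref{HG} with $0\le g<1$, then $\Lambda$ determines $\mu_a(\br)$, $\mu_s(\br)$ and $g(\br)$.
\end{enumerate}
\end{theorem}

\subsection{Two cameras}
\label{sub:two}

We add a second camera with direction $\bv_2$, not parallel to the faces, such that $\bv_0,\bv_1,\bv_2$ are linearly independent. Let $\Lambda_1,\Lambda_2$ be the two operators, and let $\be_i$ be a unit normal to the plane of $\bv_0$ and $\bv_i$. The preceding results apply to each camera after a rotation about $\bv_0$. We write $c^\pm_{n,i}$ for the coefficients of camera $i$, and omit $i$ when discussing one camera.

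Let $\mathcal C$ be the complex linear span, on $[-1,1]$, of the polynomials and of the functions $|a-t|^{-s}$ with $a\in\R$, $|a|>1$, $s\ge1$. A \emph{scattering model} is a smooth function $F:\mathcal P\times[-1,1]\to(0,\infty)$, with $\mathcal P\subset\R^d$ open, such that for each $p\in\mathcal P$ the functions
\[
\partial_{p_1}F(p,\cdot),\ \dots,\ \partial_{p_d}F(p,\cdot)
\]
are linearly independent elements of $\mathcal C$. A medium \emph{follows the model} if $k(\br,t)=F(p(\br),t)$ for a smooth map $p:\Omega\to\mathcal P$. There are two basic examples, with $m$ arbitrary.
\begin{itemize}
\item Positive polynomials of degree at most $m$, parameterized by their Legendre coefficients.
\item Mixtures $\sum_{j=1}^m\mu_jA_{g_j}$, with parameters $\mu_j>0$ and $-1<g_1<\dots<g_m<1$.
\end{itemize}
In the second example, if $g_j\ne0$, the derivatives in $\mu_j$ and $g_j$ have singularities of orders $3/2$ and $5/2$ at $a_j=(1+g_j^2)/2g_j$, and these points are distinct. If $g_j=0$, the two derivatives are nonzero multiples of $1$ and $t$. This gives the required independence.

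Fix a positive function $\bar k\in C^\infty[-1,1]$. Define linear functionals $\lambda_j$ by the Taylor expansion
\[
\Psi[\bar k,q](1,\zeta_0,0)\sim\sum_{j\ge0}\lambda_j(q)\,\zeta_0^j\qquad(\zeta_0\to0).
\]
The first lemma shows that these functionals detect every element of $\mathcal C$.

\begin{lemma}
\label{lem:inj}
If $q\in\mathcal C$ and $\lambda_j(q)=0$ for all $j$, then $q=0$.
\end{lemma}

\begin{proof}
Put ${\bf n}=(\bv_0-\cos\theta\,\bv_1)/\sin\theta$, and use polar coordinates about $\bv_1$:
\[
\bw=\cos\vartheta\,\bv_1+\sin\vartheta\,(\cos\varphi\,\be+\sin\varphi\,{\bf n}),\qquad
\zeta=\cos\varphi'\,\be+\sin\varphi'\,{\bf n}.
\]
Then $\zeta\cdot\bw=\sin\vartheta\cos(\varphi-\varphi')$. Define
\[
J(u)=\int_0^\pi\bar k(\cos\vartheta)\,q(\cos\theta\cos\vartheta+u\sin\theta\sin\vartheta)\,d\vartheta,
\qquad J(\sin\varphi)=\sum_lJ_le^{il\varphi}.
\]
The function $q$ is analytic near $[-1,1]$. The Fourier coefficients in $\varphi$ of the integrand therefore decay exponentially, uniformly in $\vartheta$. For $\varepsilon>0$,
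\[
\int_0^{2\pi}\frac{e^{il\varphi}\,d\varphi}{i\cos\varphi+\varepsilon}
=2\pi(-i)^{|l|}\,\frac{(\sqrt{1+\varepsilon^2}-\varepsilon)^{|l|}}{\sqrt{1+\varepsilon^2}} .
\]
Dominated convergence in~\eqref{Psi} now gives
\[
\Psi[\bar k,q](\zeta)=2\pi\sum_l(-i)^{|l|}J_l\,e^{il\varphi'} .
\]
This is an analytic function of $\varphi'$. By the hypothesis and homogeneity, it vanishes to infinite order at $\varphi'=0$. Hence all $J_l$ vanish, and $J=0$ on $[-1,1]$.

Write $q$ as a polynomial plus a combination, with nonzero coefficients, of distinct functions $|a-t|^{-s}$. Suppose that some $a>1$ occurs. Take the smallest such $a$, and the largest $s$ that occurs with it. For $u>0$, the argument of $q$ in $J(u)$ ranges over
\[
\big[-|\cos\theta|,\ (\cos^2\theta+u^2\sin^2\theta)^{1/2}\big],
\]
and the maximum is attained at an interior value of $\vartheta$. So $J$ continues analytically up to the point $u_*>1$ at which this maximum equals $a$. As $u\uparrow u_*$, the integral of $\bar k\,|a-t|^{-s}$ tends to infinity, since $\bar k>0$ and $s\geq1$. It dominates the integrals of all other terms. Thus $|J(u)|\to\infty$, which contradicts $J=0$. The case $a<-1$ is excluded in the same way, using $u<0$.

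So $q$ is a polynomial. If it has degree $m$ and leading coefficient $q_m\ne0$, then the coefficient of $u^m$ in $J$ is
\[
q_m\sin^m\theta\int_0^\pi\bar k(\cos\vartheta)\sin^m\vartheta\,d\vartheta\ne0 .
\]
Hence $q=0$.
\end{proof}

Now take two kernels $k,k'$ with the same attenuation, and put $\delta k=k-k'$ and $\bar k=(k+k')/2$. By bilinearity,
\[
B_n^\pm[k,k]-B_n^\pm[k',k']=B_n^\pm[\bar k,\delta k]+B_n^\pm[\delta k,\bar k].
\]
We collect the terms in which all $n$ derivatives fall on $\delta k$. By~\eqref{sym} and homogeneity, $\Psi[\bar k,q](\zeta_e,\zeta_0,0)$ has the expansion $\sum_j\lambda_j(q)\zeta_0^j|\zeta_e|^{-j-1}$. The function $\Psi[q,\bar k](\zeta_e,0,\zeta_1)$ has the same expansion with $\zeta_1$ in place of $\zeta_0$. Proposition~\ref{prop} therefore gives
\begin{equation}
\label{system}
\delta c_{n+1}^\pm=E_0E_1\,P_n^\pm(-i\nabla)\,\delta k+(\text{terms linear in $\delta k$ of order at most }n-1),
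\end{equation}
where
\begin{equation}
\label{Pn}
P_n^\pm(\rho)\,q=\sum_{j=0}^n\binom nj\lambda_j(q)\,(\rho\cdot\bv_0)^j(\mp\rho\cdot\be)^{n-j}+\lambda_n(q)\,(-\rho\cdot\bv_1)^n .
\end{equation}
Here the $\lambda_j$ are formed with $\bar k(\br,\cdot)$. Equation~\eqref{system} is exact; no linearization has been made. Let $P_{n,i}^\pm$ denote the symbol~\eqref{Pn} for camera $i$.

\begin{lemma}
\label{lem:char}
Let $\mathcal V\subset\mathcal C$ be a finite-dimensional subspace. There is an integer $n_0$ with the following property. If $\rho\in\C^3$, $q\in\mathcal V$, and $P_{n,i}^\pm(\rho)q=0$ for $i=1,2$, both signs and all $n\le n_0$, then $\rho=0$ or $q=0$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:inj} and finite dimensionality, we can choose $n_0$ so that, for each camera, the $\lambda_j$ with $j<n_0$ have no common kernel in $\mathcal V$. Let $q\ne0$. Fix $i$, and let $n<n_0$ be the first index with $\lambda_n(q)\ne0$. Then
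\begin{align*}
P_{n,i}^+(\rho)q&=\lambda_n(q)\big[(\rho\cdot\bv_0)^n+(-\rho\cdot\bv_i)^n\big],\\
P_{n+1,i}^-(\rho)q-P_{n+1,i}^+(\rho)q&=2(n+1)\lambda_n(q)\,(\rho\cdot\bv_0)^n\,(\rho\cdot\be_i).
\end{align*}
Both expressions vanish. The first rules out $n=0$. We conclude that, for $i=1,2$,
\[
|\rho\cdot\bv_i|=|\rho\cdot\bv_0|,\qquad(\rho\cdot\bv_0)(\rho\cdot\be_i)=0 .
\]
Suppose that $\rho\cdot\bv_0\ne0$. Then $\rho\cdot\be_1=\rho\cdot\be_2=0$, so $\rho$ is a complex multiple of $\bv_0$. This gives $|\rho\cdot\bv_1|=|\cos\theta|\,|\rho\cdot\bv_0|<|\rho\cdot\bv_0|$, a contradiction. Hence $\rho\cdot\bv_j=0$ for $j=0,1,2$, and $\rho=0$.
\end{proof}

As a consequence, the system~\eqref{system} controls all derivatives of a sufficiently high order. From now on, $\delta$ denotes the difference of a quantity between two media, whose attenuations may differ.

\begin{lemma}
\label{lem:ft}
Fix a scattering model and a point $p_0\in\mathcal P$. There are a ball $\mathcal U$ about $p_0$ and integers $n_0,N_0$ with the following property. For each $N\ge N_0$ there is an integer $m$ such that any two media following the model satisfy
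\begin{equation}
\label{ft}
\sum_{|\alpha|=N}|\partial^\alpha\delta p|\le C\Big(\sum_{|\alpha|<N}|\partial^\alpha\delta p|
+\sum_{i,\pm}\ \sum_{n\le n_0+1}\ \sum_{|\alpha|\le N}|\partial^\alpha\delta c_{n,i}^\pm|+\|\delta\mu_t\|_{C^m(\Omega)}\Big)
\end{equation}
at all points where $p(\br),p'(\br)\in\mathcal U$. The constant depends only on $N$, $\mathcal U$, the model, the geometry, the admissibility bounds, and bounds for the derivatives of $p,p'$ at the point.
\end{lemma}

\begin{proof}
For $p,p'$ in a small ball about $p_0$, we have
\[
\delta k=\sum_{l=1}^dL_l\,\delta p_l,\qquad L_l=\int_0^1\partial_{p_l}F(p'+s\,\delta p,\cdot)\,ds .
\]
Thus~\eqref{system} is a system for $\delta p$. Up to a positive factor, the principal symbol of each equation is the row vector $(P_{n,i}^\pm(\rho)L_l)_{l=1}^d$. Its entries are homogeneous polynomials of degree $n$ in $\rho$, and they depend continuously on $(p,p')$.

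First let $p=p'=p_0$. By lemma~\ref{lem:char}, the matrix formed by the rows with $n\le n_0$ has rank $d$ for each $\rho\in\C^3\setminus\{0\}$. Its $d\times d$ minors are homogeneous polynomials with no common nonzero root. By the Nullstellensatz, the ideal they generate contains all monomials of sufficiently high degree. By Cramer's rule, a minor times any constant row vector is a polynomial combination of the rows of the matrix.

Taking homogeneous parts, we find $N_0\ge n_0$ such that the products
\[
\rho^\alpha\,(P_{n,i}^\pm(\rho)L_l)_{l=1}^d,\qquad |\alpha|=N-n,\quad n\le n_0,
\]
span all rows of homogeneous polynomials of degree $N$, for $N=N_0$. This is an open condition. It therefore holds for all $p,p'$ in the closure of a smaller ball $\mathcal U$. Multiplying by monomials extends it to every $N\ge N_0$. By compactness, the spanning coefficients can be chosen bounded on $\mathcal U\times\mathcal U$.

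Apply $\partial^\alpha$, with $|\alpha|=N-n$, to the equation~\eqref{system} of index $n$. The spanning property allows us to solve for all derivatives of $\delta p$ of order $N$. This proves~\eqref{ft} when $\delta\mu_t=0$. In general, we first replace $\mu_t'$ by $\mu_t$ in the expressions~\eqref{cn} for the second medium. By proposition~\ref{prop}, this changes the derivatives of $c_{n,i}^\pm$ in question by at most $C\|\delta\mu_t\|_{C^m(\Omega)}$.
\end{proof}

\begin{theorem}
\label{th:two}
Let two admissible media follow the same scattering model. Suppose that $\mu_t=\mu_t'$ and $p=p'$ in a column $\omega\times(0,L)$, where $\omega\subset\R^2$ is open and nonempty. If $\Lambda_1=\Lambda_1'$ and $\Lambda_2=\Lambda_2'$, then $\mu_t=\mu_t'$ and $p=p'$ in $\Omega$.

In particular, two cameras determine the attenuation and the kernel among all media whose kernels have finite Legendre order and which agree outside a bounded set. The order need not be known.
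\end{theorem}

\begin{proof}
All the functions $c_{n,i}^\pm$ agree for the two media, and we use nothing else about the data. By~\eqref{W}, $\delta U$ for the first camera is constant along $\be_1$. By~\eqref{mutU}, so is $\delta\mu_t$. The second camera shows that $\delta\mu_t$ is also constant along $\be_2$. Hence $\delta\mu_t$ depends only on $z$. It vanishes in the column, so it vanishes everywhere.

Let $Z$ be the set of points of $\Omega$ at which $\delta p$ vanishes to infinite order. This set is nonempty and closed in $\Omega$. Let $\br_0\in Z$, and apply lemma~\ref{lem:ft} with $p_0=p(\br_0)$. In a ball about $\br_0$, the vector $X=(\partial^\alpha\delta p)_{|\alpha|<N}$ satisfies $|\nabla X|\le C|X|$, and $X(\br_0)=0$. Gr\"onwall's inequality along radii gives $X=0$ in the ball. Thus $Z$ is open, and $Z=\Omega$.

For the last statement, use the polynomial model whose degree is the larger of the two orders.
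\end{proof}

\section{Stability}
\label{sec:stab}

We now assume, as in the examples of~\cite{FMS11}, that the inhomogeneities lie inside the imaging region. Let $\mathcal M$ be a set of admissible media with common admissibility bounds, all of which coincide outside a compact set $K\subset\Omega$. Put $\varepsilon_i=\|\Lambda_i-\Lambda_i'\|_{L^2\to L^2}$.

\begin{theorem}
\label{th:stab}
For every integer $j\geq0$ and every $0<\kappa<1$ there is a constant $C$ such that any two media in $\mathcal M$ satisfy
\begin{equation}
\label{stab1}
\|\mu_t-\mu_t'\|_{C^j(\Omega)}\le C\varepsilon_1^\kappa .
\end{equation}
Suppose in addition that the media follow one scattering model. Assume that their parameter maps coincide outside $K$, take values in a fixed compact subset of $\mathcal P$, and have common bounds on each derivative. Then
\begin{equation}
\label{stab2}
\|p-p'\|_{C^j(\Omega)}\le C(\varepsilon_1+\varepsilon_2)^\kappa .
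\end{equation}
\end{theorem}

\begin{proof}
Because of the a priori bounds, it suffices to consider small $\varepsilon_i$. Let $K'\subset\Omega$ be a compact rectangular box containing $K$ in its interior. We first show that, for all $n$, $j$ and $\kappa<1$,
\begin{equation}
\label{cstab}
\|\delta c_{n,i}^\pm\|_{C^j(K')}\le C\varepsilon_i^\kappa .
\end{equation}
Consider one camera, write $\varepsilon=\varepsilon_i$, and assume that $0<\varepsilon<1$; the case $\varepsilon=0$ is already known. Cover $K'$ by finitely many small boxes in the coordinates $(x,y,y')$. For each box, choose a test pair $(f,h)$ with $fh=1$ on the box.

Multiply $f$ by $e^{i\eta_2y}$ and $h$ by $e^{i(\eta_1x+\eta_3y')}$. The result is again a test pair. The integrals in~\eqref{exp} become the Fourier transforms $\Phi_n(\eta)$ of $fh\,\delta c_n^\pm$. For $\pm\xi\ge1$ we obtain
\[
\Big|\sum_{n<N}|\xi|^{-n}\Phi_n(\eta)\Big|\le C\big(\varepsilon+(1+|\eta|)^{2m}|\xi|^{-N}\big).
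\]
Use this at $|\xi|=l\varepsilon^{-1/N}$ for $l=1,\dots,N$, and invert the Vandermonde matrix. This gives
\[
|\Phi_n(\eta)|\le C(1+|\eta|)^{2m}\varepsilon^{1-n/N}.
\]
The a priori bounds also give $|\Phi_n(\eta)|\le C_s(1+|\eta|)^{-s}$ for every $s$. Choose $N$ with $1-n/N>\kappa$, and take a weighted geometric mean of the two bounds with $s$ large. Then $|\Phi_n(\eta)|\le C\varepsilon^\kappa(1+|\eta|)^{-j-4}$, which proves~\eqref{cstab}.

The function $c_1$ has a uniform positive lower bound. Hence~\eqref{cstab} gives $\|\delta W\|_{C^{j+2}(K')}\le C\varepsilon_1^\kappa$. By~\eqref{tau} and~\eqref{W},
\[
\partial_x(\partial_0+\partial_1)\,\delta\mu_t=-\partial_0\partial_1\,\delta W .
\]
Since $\delta\mu_t$ is supported in $K$, integration along $\be$ and along $\bv_0+\bv_1$ proves~\eqref{stab1}.

Next we claim that $\sup|\delta p|\to0$ as $\varepsilon_1+\varepsilon_2\to0$, uniformly over pairs in $\mathcal M$. Otherwise, the Arzel\`a--Ascoli theorem gives two limiting admissible media that follow the model, coincide outside $K$, and have $p\ne p'$. By~\eqref{cn} and~\eqref{cstab}, applied on every box $K'$, they have the same functions $c_{n,i}^\pm$. This contradicts the proof of theorem~\ref{th:two}.

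Cover the compact set of parameter values by finitely many balls from lemma~\ref{lem:ft}. For small $\varepsilon_1+\varepsilon_2$, the points $p(\br)$ and $p'(\br)$ lie in a common ball for every $\br$. So~\eqref{ft} holds throughout $K'$, with one $N>j$ and one constant. Together with~\eqref{stab1} and~\eqref{cstab}, it shows that $X=(\partial^\alpha\delta p)_{|\alpha|<N}$ satisfies
\[
|\partial_xX|\le C|X|+C(\varepsilon_1+\varepsilon_2)^\kappa\quad\text{in }K'.
\]
Since $X=0$ on $\partial K'$, Gr\"onwall's inequality proves~\eqref{stab2}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Tomography with fixed directions does not need the single-scattering approximation. For the exact transport equation, one camera separates absorption from scattering, a task for which the approximate theory requires two families of rays. Two cameras determine a position-dependent phase function with any finite number of Legendre coefficients. The extra information lies in the light that leaves the plane of the broken ray.

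The results assume smooth coefficients and ideal collimation. The stability constants depend on the optical thickness and on the scattering model, and we make no claim that they are moderate in the diffusive regime. The formulas have not been tested numerically.

Two questions remain open. We do not know whether the known column in theorem~\ref{th:two} can be removed. We also do not know whether finitely many cameras determine an arbitrary smooth kernel $k(\br,t)$. For such kernels theorem~\ref{th:one} gives the attenuation, but the proof of theorem~\ref{th:two} requires finitely many parameters at each point.

\end{document}
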